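\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\title[Sequential Cauchy--Schwarz complexity]{A short proof of the sequential Cauchy--Schwarz complexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy proved that a system of linear forms of sequential Cauchy--Schwarz complexity at most $(k,\ell)$ is controlled by the $2^{1-\ell}$-th power of the Gowers $U^{k+1}$-norm. We give a short, self-contained proof in which the system of forms never changes: the functions are replaced, one at a time, by their dual functions. The proof gives the same bound under a strictly weaker hypothesis. This also shortens the main application of the theorem and improves its exponent.
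\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G=\F_p^n$. Let $\psi_1,\dots,\psi_r$ be linear forms in $d$ variables over $\F_p$, viewed also as maps $G^d\to G$. For $f_1,\dots,f_r\colon G\to\C$ put
\[
\Lambda(f_1,\dots,f_r)=\E_{x\in G^d}\prod_{m=1}^r f_m(\psi_m(x)).
\]
A function is \emph{$1$-bounded} if its modulus is everywhere at most $1$. Write $f_{u,u'}(z)=f(z+u)\overline{f(z+u')}$. The Gowers norms are given by
\[
\|f\|_{U^1}=|\E_z f(z)|,\qquad
\|f\|_{U^{k+1}}^{2^{k+1}}=\E_{u,u'\in G}\|f_{u,u'}\|_{U^k}^{2^k}\quad(k\ge1).
\]

For disjoint sets of indices $A,C\subset\{1,\dots,r\}$, say that $A$ is \emph{$k$-separated from} $C$ if $C$ is a union of $k+1$ possibly empty sets $C_0,\dots,C_k$ such that
\[
\psi_a\notin\operatorname{span}\{\psi_m:m\in C_t\}\qquad\text{for all }a\in A\text{ and }0\le t\le k.
\]
Following \cite{CGS}, the system has \emph{sequential Cauchy--Schwarz complexity at most $(k,\ell)$ at $i$} if there is a sequence $i_1,\dots,i_\ell=i$ such that every initial segment $\{i_1,\dots,i_j\}$ is $k$-separated from its complement. The main theorem of \cite{CGS} is the following.

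\begin{theoremA}[Candela, Gonz\'alez-S\'anchez, Szegedy]
If the system has sequential Cauchy--Schwarz complexity at most $(k,\ell)$ at $i$, then for all $1$-bounded $f_1,\dots,f_r$,
\[
|\Lambda(f_1,\dots,f_r)|\le\|f_i\|_{U^{k+1}}^{2^{1-\ell}}.
\]
\end{theoremA}

\subsection*{Previous work}
The case $\ell=1$ is the generalized von Neumann theorem of Green and Tao \cite{GT} (see \cite[Theorem 2.3]{GW}), which extends Gowers's inequality for arithmetic progressions \cite{Go}.

The only earlier proof of Theorem A that we know is the one in \cite{CGS}. It is an induction on $\ell$ over all systems, with the Green--Tao result as the base case. The inductive step changes coordinates and applies Cauchy--Schwarz to obtain a new system of $2r-2$ forms in $2d-1$ variables. It then shows that the new system has complexity at most $(k,\ell-1)$, by gluing covers of its two halves and applying a lemma on sums and intersections of subspaces.

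Manners \cite{M2}, extending \cite{M1}, proved by a much longer argument that a system of true complexity $s$ is controlled by the $U^{s+1}$-norm with exponent $2^{-O(r^3(\log r+\log\log 10p))}$. That exponent depends on $r$ and $p$, so his theorem does not contain Theorem A.

\subsection*{What is new}
We give a simpler proof of Theorem A. It needs only the last element of each initial segment to be separated, so it proves the following.

\begin{theorem}\label{thm:main}
Let $k\ge0$ and $1\le\ell\le r$. Suppose that $\{j\}$ is $k$-separated from $\{j+1,\dots,r\}$ for each $j\le\ell$. Then for all $1$-bounded $f_1,\dots,f_r$,
\[
|\Lambda(f_1,\dots,f_r)|\le\|f_\ell\|_{U^{k+1}}^{2^{1-\ell}}.
\]
\end{theorem}

Theorem A follows by relabelling so that $i_j=j$. (If the sequence has repetitions, stop it at the first occurrence of $i$ and keep only the first occurrence of each term. Decreasing $\ell$ can only improve the bound, since $\|f_i\|_{U^{k+1}}\le1$.)

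The entire proof is in Section \ref{sec:proof}. It uses no auxiliary systems of forms, no new covers and no subspace lemma. It also does not assume the Green--Tao result, which comes out as the case $\ell=1$. We square $\ell-1$ times, as in \cite{CGS}, but we do not expand these squares. Each step instead replaces one function by a ``structured'' one, after which the corresponding form can be ignored.

Section \ref{sec:more} is not needed for the proof. It improves the exponent in the main application of \cite{CGS}, and it shows that the hypothesis of Theorem \ref{thm:main} is strictly weaker than that of Theorem A.

\subsection*{Sources of the ideas}
The ingredients are known, and the contribution is their combination. Lemma \ref{lem:gcs} is a standard form of Gowers's Cauchy--Schwarz argument \cite{Go,GT}. The vectors $v_t$ below are those behind the normal form of Green and Tao \cite{GT}. Replacing a function by its dual function is a device used by Peluse and Prendiville (see for example \cite{PP}), and called \emph{stashing} by Manners \cite{M2}. Our structured functions are a version of the convex combinations of generalized convolutions used by Zhao \cite{Z}, following work with Conlon and Fox \cite{CFZ}. Zhao used their closure under multiplication to simplify the transference step of the Green--Tao theorem on primes.

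\section{The proof}\label{sec:proof}

Let $\B$ be the convex hull of the functions of $y=(y_0,\dots,y_k)\in G^{k+1}$ of the form
\begin{equation}\label{eq:prod}
b_0(y)b_1(y)\cdots b_k(y),\qquad\text{where $b_t$ is $1$-bounded and does not depend on $y_t$.}
\end{equation}
The functions \eqref{eq:prod} are $1$-bounded, and they are closed under multiplication, conjugation and substitutions $y_t\mapsto a_t+c_ty_t$ with $a_t\in G$ and $c_t\in\F_p$. Hence the same is true of $\B$.

Call $g\colon G\to\C$ \emph{structured} if the function $g(y_0+\dots+y_k)$ lies in $\B$. In that case $g$ is $1$-bounded, $\overline g$ is structured, and
\begin{equation}\label{eq:subst}
g(a+c_0y_0+\dots+c_ky_k)\in\B\qquad\text{for all }a\in G\text{ and }c_0,\dots,c_k\in\F_p.
\end{equation}

\begin{lemma}\label{lem:gcs}
If $g$ is structured, then $|\E_z f(z)g(z)|\le\|f\|_{U^{k+1}}$ for every $f\colon G\to\C$.
\end{lemma}

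\begin{proof}
Put $z=y_0+\dots+y_k$. By convexity it suffices to show that
\[
I=\E_y\, f(y_0+\dots+y_k)\,b_0(y)\cdots b_k(y)
\]
satisfies $|I|\le\|f\|_{U^{k+1}}$ for every product \eqref{eq:prod}. For $k=0$ this holds because $b_0$ is constant. For $k\ge1$, Cauchy--Schwarz in $y'=(y_0,\dots,y_{k-1})$ removes $b_k$ and gives
\[
|I|^2\le\E_{u,u'}\E_{y'}\,f_{u,u'}(y_0+\dots+y_{k-1})\prod_{t<k}b_t(y',u)\overline{b_t(y',u')}.
\]
By induction on $k$ and then H\"older's inequality, this is at most $\E_{u,u'}\|f_{u,u'}\|_{U^k}\le\|f\|_{U^{k+1}}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct structured functions $g_1,\dots,g_\ell$ in turn. Given $g_1,\dots,g_{j-1}$, define the dual function
\[
D_j(z)=\E_{x\in G^d:\ \psi_j(x)=z}\ \prod_{m<j}g_m(\psi_m(x))\prod_{m>j}f_m(\psi_m(x)),
\]
and put $g_j=\overline{D_j}$. The hypothesis forces $\psi_j\neq0$, so all fibres of $\psi_j\colon G^d\to G$ have the same size.

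We check that $D_j$, and hence $g_j$, is structured. Let $C_0,\dots,C_k$ be the sets covering $\{j+1,\dots,r\}$ given by the hypothesis. Since $\psi_j\notin\operatorname{span}\{\psi_m:m\in C_t\}$, there is $v_t\in\F_p^d$ with
\[
\psi_j(v_t)=1,\qquad \psi_m(v_t)=0\quad\text{for all }m\in C_t.
\]
Write $v_ty_t=(v_{t,1}y_t,\dots,v_{t,d}y_t)\in G^d$. The fibre of $\psi_j$ over $y_0+\dots+y_k$ is the fibre over $0$ translated by $\sum_t v_ty_t$. Therefore $D_j(y_0+\dots+y_k)$ equals
\[
\E_{x:\ \psi_j(x)=0}\ \prod_{m<j}g_m\Big(\psi_m(x)+\sum_t\psi_m(v_t)y_t\Big)\prod_{m>j}f_m\Big(\psi_m(x)+\sum_t\psi_m(v_t)y_t\Big).
\]
For fixed $x$, every factor lies in $\B$ as a function of $y$. For $m<j$ this is \eqref{eq:subst}. For $m>j$ we have $m\in C_t$ for some $t$, so the factor is $1$-bounded and does not depend on $y_t$. Since $\B$ is closed under products and averages, $D_j$ is structured.

Now put $\Lambda_j=\Lambda(g_1,\dots,g_{j-1},f_j,\dots,f_r)$, so that $\Lambda_j=\E_z f_j(z)D_j(z)$. For $j<\ell$, Cauchy--Schwarz gives
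\[
|\Lambda_j|^2\le\E_z|D_j(z)|^2=\E_z\, g_j(z)D_j(z)=\Lambda_{j+1}.
\]
Iterating and applying Lemma \ref{lem:gcs}, we obtain
\[
|\Lambda(f_1,\dots,f_r)|^{2^{\ell-1}}\le|\Lambda_\ell|=|\E_z f_\ell(z)D_\ell(z)|\le\|f_\ell\|_{U^{k+1}}.\qedhere
\]
\end{proof}

\section{What the weaker hypothesis gives}\label{sec:more}

For $u\in\F_p^M$ let $\phi_u(x_0,\dots,x_M)=x_0+u_1x_1+\dots+u_Mx_M$. As observed in \cite{CGS}, $\phi_w$ lies in the linear span of $\{\phi_u:u\in C\}$ exactly when $w$ lies in the affine span of $C$. So for these forms, $A$ is $k$-separated from $C$ exactly when $C$ can be covered by at most $k+1$ affine subspaces that miss $A$.

\subsection{Multidimensional progressions}
Identify $\F_p^M$ with $\{0,\dots,p-1\}^M$, and write $|u|=u_1+\dots+u_M$, the sum being taken in $\mathbb Z$. For $K\ge2$ let $S=\{u:|u|<K\}$. The main application in \cite{CGS} is that the system $(\phi_u)_{u\in S}$ is controlled by the $U^{K-1}$-norm, with exponent $1$ if $K\le p$ and exponent $2^{1-|S|}$ if $K>p$.

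\begin{corollary}
Let $N$ be the number of $u\in S$ with $|u|\equiv0\pmod p$. For the system $(\phi_u)_{u\in S}$ and all $1$-bounded functions $f_u$,
\[
|\Lambda((f_u)_{u\in S})|\le\min_{z\in S}\|f_z\|_{U^{K-1}}^{2^{1-N}}.
\]
\end{corollary}

Here $N=1$ if $K\le p$, and always $N<|S|$ and $N\le p^{M-1}$. For $M=2$ we recover the exponent $2^{1-p}$, which is stated for $z=0$ without proof in a remark in \cite[Section 3]{CGS}.

\begin{proof}
For $w\in S$ let
\[
T(w)=\{u\in S:\ u_i\ge w_i\text{ for all }i,\ \ |u|\equiv|w|\!\!\pmod p\}.
\]
The set $S\setminus T(w)$ is covered by the following hyperplanes of $\F_p^M$:
\[
\{u_i=a\}\quad(1\le i\le M,\ 0\le a<w_i),
\]
\[
\{u_1+\dots+u_M=b\}\quad(|w|<b<K,\ b\not\equiv|w|\!\!\pmod p).
\]
None of them contains $w$, and there are at most $|w|+(K-1-|w|)=K-1$ of them. So $\{w\}$ is $(K-2)$-separated from every subset of $S\setminus T(w)$.

Fix $z\in S$. List $T(z)$ in non-increasing order of $|\cdot|$, which puts $z$ last, and then list the rest of $S$. If $w\in T(z)$, every element of $T(w)\setminus\{w\}$ lies in $T(z)$ and precedes $w$. Hence Theorem \ref{thm:main} applies with $k=K-2$ and $\ell=|T(z)|$. Finally, $u\mapsto u-z$ maps $T(z)$ injectively into $T(0)$, so $\ell\le N$.
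\end{proof}

\subsection{The hypothesis is strictly weaker}

\begin{proposition}
Let $p\ge5$, and let $Z\subset\F_p^3$ consist of the cube $\{0,1\}^3$ and the points
\[
P=(3,2,2),\qquad Q=(0,2,3),\qquad R=(0,2,2).
\]
For the system $(\phi_u)_{u\in Z}$, Theorem \ref{thm:main} gives $|\Lambda|\le\|f_R\|_{U^2}^{1/4}$. However, there is no $\ell$ for which this system has sequential Cauchy--Schwarz complexity at most $(1,\ell)$ at $R$.
\end{proposition}

\begin{proof}
List $P,Q,R$ first, in this order. Each of them is $1$-separated from the later points, by the respective pairs of planes
\[
\{u_1=0\},\ \{u_1=1\};\qquad\{u_2=u_3\},\ \{u_2+u_3=1\};\qquad\{u_2=0\},\ \{u_2=1\}.
\]
So Theorem \ref{thm:main} applies with $k=1$ and $\ell=3$.

For the second assertion, it suffices to show that a nonempty set $A\subset Z$ which is $1$-separated from $Z\setminus A$, and contains at most one vertex of the cube, must be $\{P\}$, $\{Q\}$ or $\{P,Q,R\}$. Indeed, the initial segments of an admissible sequence would then start with $\{P\}$ or $\{Q\}$ and could never acquire a second element.

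Take two affine subspaces that cover $Z\setminus A$ and miss $A$. If $A$ contains a vertex of the cube, enlarge them to planes missing that vertex. The product $F$ of the equations of these planes has degree $2$ and vanishes at exactly seven vertices. This is impossible, since $\sum_{u\in\{0,1\}^3}(-1)^{|u|}F(u)=0$.

So the two subspaces cover the cube. An affine subspace of dimension $e$ contains at most $2^e$ vertices, so both are planes. The product $F$ of their equations satisfies $A=\{u\in Z:F(u)\ne0\}$. Since $F$ has degree $2$ and vanishes on the cube, $F=\sum_i a_iq_i$ with $q_i=u_i^2-u_i$. Thus
\[
4F=\sum_{i=1}^3a_i(2u_i-1)^2-(a_1+a_2+a_3).
\]
The homogenization of $F$ is a product of two linear forms, so it has rank at most $2$. Hence at most two of $a_1$, $a_2$, $a_3$, $a_1+a_2+a_3$ are nonzero, and $F$ is a nonzero multiple of some $q_i$ or some $q_i-q_j$ with $i\neq j$.

The values of $(q_1,q_2,q_3)$ at $P$, $Q$, $R$ are $(6,2,2)$, $(0,2,6)$, $(0,2,2)$, and $0,2,6$ are distinct modulo $p$. So $q_1$ gives $A=\{P\}$, $q_2-q_3$ gives $A=\{Q\}$, and the other four choices give $A=\{P,Q,R\}$.
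\end{proof}

\end{document}
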